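# Weighted quadratic variations of fractional Brownian motion with $H=1/4$: a short proof by moments

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the limit theorem of Nourdin and Réveillac for weighted quadratic variations of fractional Brownian motion with Hurst index $1/4$. The weight is expanded in a Fourier series, and the moments are read off from Wick's formula. Neither Malliavin calculus nor any central limit theorem is used, and the weight need only be of class $\mathscr C^2$. The same computation yields the change of variable formula of Burdzy and Swanson.

## 1. Introduction

Let $B^H$ be a fractional Brownian motion with Hurst index $H$, let $f$ be a smooth function of moderate growth, and consider

$$\sum_{k=0}^{n-1} f(B^H_{k/n})\big[n^{2H}(B^H_{(k+1)/n}-B^H_{k/n})^2-1\big].\tag{1.1}$$

For constant $f$ and $H<3/4$, these sums are asymptotically normal at scale $\sqrt n$, by Breuer and Major [1]. A nonconstant weight splits this range in two:

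- if $H<1/4$, then (1.1) multiplied by $n^{2H-1}$ tends in $L^2$ to $\frac14\int_0^1f''(B^H_s)\,ds$ (Nourdin [5]);
- if $1/4<H<3/4$, then (1.1) divided by $\sqrt n$ tends in law to a multiple of $\int_0^1f(B^H_s)\,dW_s$, where $W$ is an independent Brownian motion (Nourdin, Nualart and Tudor [8], along dyadic $n$).

At $H=1/4$ the two normalizations coincide, and Nourdin and Réveillac [9] showed that both terms are present in the limit. To state their result, write $B=B^{1/4}$, let $W$ be a standard Brownian motion independent of $B$, and put

$$\rho(d)=\sqrt{|d+1|}+\sqrt{|d-1|}-2\sqrt{|d|},\qquad C_{1/4}=\Big(\frac12\sum_{d\in\mathbb Z}\rho(d)^2\Big)^{1/2},$$

$$G_n(f)=\frac1{\sqrt n}\sum_{k=0}^{n-1} f(B_{k/n})\big[\sqrt n\,(B_{(k+1)/n}-B_{k/n})^2-1\big].$$

**Theorem 1.1.** *For every real function $f\in\mathscr C^2(\mathbb R)$, the pair $(B,G_n(f))$ converges in law in $\mathscr C([0,1])\times\mathbb R$ to $(B,G(f))$, where*

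$$G(f)=C_{1/4}\int_0^1f(B_s)\,dW_s+\frac14\int_0^1f''(B_s)\,ds.$$

In [9], $f$ is assumed to be of class $\mathscr C^4$, with moment bounds on its derivatives. The proof there derives a differential equation for the limiting characteristic function, and requires estimates on the Malliavin derivatives of $G_n(f)$ up to order four. Nourdin and Nualart [6] deduce the result from an abstract limit theorem for multiple Skorohod integrals, which was made quantitative in [7]. Liu and Tindel [4] pass from unweighted to weighted limit theorems by means of discrete rough paths.

Our proof rests on two facts about the weights $e_u(x)=e^{iux}$.

- The joint moments of the variables $G_n(e_u)$ are explicit sums over graphs made of paths and cycles. Only isolated vertices and cycles of length two survive in the limit. The former give the drift and the latter give the variance.
- The $L^2$ norm of $G_n(e_u)$ is bounded uniformly in both $n$ and $u$, so Fourier series can be summed term by term.

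The tools are classical. Counting diagrams is the method of [1], and graphs are used to estimate randomly weighted sums by Yamagishi and Yoshida [12]. Hu, Nualart and Xu [3] obtained mixed Gaussian limits for additive functionals of fractional Brownian motion by the method of moments, and suggested a possible connection with [9]. Nualart and Xu [10] combined that method with Fourier analysis. We have not seen the two facts above used for the sums (1.1).

The argument also applies to the midpoint sums

$$T_n(f')=\sum_{j=1}^{\lfloor n/2\rfloor}f'(B_{(2j-1)/n})\,(B_{2j/n}-B_{(2j-2)/n}).$$

Their limit was conjectured by Burdzy and Swanson and established independently in [2] and [9], for $f$ of class $\mathscr C^9$.

**Theorem 1.2.** *Let $\kappa=\big(2+\sum_{d\ge1}(-1)^d\rho(d)^2\big)^{1/2}$. For every real function $f\in\mathscr C^5(\mathbb R)$,*

$$(B,T_n(f'))\xrightarrow[n\to\infty]{\rm Law}\Big(B,\ f(B_1)-f(0)-\frac\kappa2\int_0^1f''(B_s)\,dW_s\Big).$$

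Section 2 collects the standard facts that we use. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

## 2. Preliminaries and notation

The process $B=(B_t)_{t\in[0,1]}$ is continuous, centered and Gaussian, with

$$E(B_sB_t)=\tfrac12\big(\sqrt s+\sqrt t-\sqrt{|t-s|}\big).$$

Let $\mathcal Z$ be the set of finite real linear combinations of the $B_t$. For real random variables $U_n$ and $U$, the convergence in law of $(B,U_n)$ to $(B,U)$ is equivalent to

$$E(e^{iZ+i\lambda U_n})\longrightarrow E(e^{iZ+i\lambda U})\qquad\text{for all }Z\in\mathcal Z,\ \lambda\in\mathbb R.\tag{2.1}$$

Indeed, (2.1) gives the convergence of finite-dimensional distributions, and the pairs are tight because each coordinate is.

The Wick powers of a centered Gaussian variable $Y$ are defined by
$$e^{xY-x^2E(Y^2)/2}=\sum_{q\ge0}\frac{x^q}{q!}\,{:}Y^q{:}\,.$$
In particular, ${:}Y^2{:}=Y^2-E(Y^2)$.

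Take $p$ vertices, numbered $1,\dots,p$, with $q$ legs each. A *diagram* is a collection of disjoint pairs of legs, called *edges*, such that the two legs of each edge belong to different vertices. The remaining legs are *free*. For a centered Gaussian vector $(Z,Y_1,\dots,Y_p)$, Wick's formula reads

$$E\Big(e^{iZ}\prod_{l=1}^p{:}Y_l^q{:}\Big)=E(e^{iZ})\sum_{\text{diagrams}}\ \prod_{\text{edges }lm}E(Y_lY_m)\prod_{\text{free legs at }l}iE(ZY_l).\tag{2.2}$$

To prove it, differentiate $q$ times in each $x_l$, at the origin, the Gaussian identity

$$E\Big(e^{iZ}\prod_le^{x_lY_l-x_l^2E(Y_l^2)/2}\Big)=E(e^{iZ})\exp\Big(i\sum_lx_lE(ZY_l)+\sum_{l<m}x_lx_mE(Y_lY_m)\Big).$$

Finally, let $g$ be of class $\mathscr C^1$ with period $L$. By the Cauchy–Schwarz inequality and Parseval's identity, its Fourier series satisfies

$$g=\sum_{j\in\mathbb Z}c_j\,e_{2\pi j/L},\qquad\sum_j|c_j|\le K_L(\|g\|_\infty+\|g'\|_\infty).\tag{2.3}$$

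If $g$ is of class $\mathscr C^2$, Fejér's theorem shows that its Fejér means converge to $g$ uniformly, together with their first two derivatives.

## 3. Proof of Theorem 1.1

For $0\le j,k<n$, set

$$t_k=k/n,\qquad\Delta_k=B_{(k+1)/n}-B_{k/n},\qquad r_{jk}=E(\Delta_j\Delta_k),$$

and let $t_n=1$. Since $E(\Delta_k^2)=n^{-1/2}$, we have

$$G_n(f)=\sum_kf(B_{t_k})\,{:}\Delta_k^2{:}\,.$$

We use this formula for complex $f$ as well. The letter $K$ denotes constants that depend neither on $n$ nor on the summation indices.

The following elementary estimates are essentially those of [9], Lemma 3.1. We include their proof.

**Lemma 3.1.** *Let $\beta_k=\frac12(\sqrt{t_{k+1}}-\sqrt{t_k})$, so that $\sum_k|\beta_k|=\frac12$.*

(i) *For $t\in[0,1]$, we have $|E(B_t\Delta_k)|\le n^{-1/2}$ and $\sum_k|E(B_t\Delta_k)|\le2$.*

(ii) *We have $E(B_{t_k}\Delta_k)=\beta_k-\frac1{2\sqrt n}$ and $E(B_{t_{k+1}}\Delta_k)=\beta_k+\frac1{2\sqrt n}$.*

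(iii) *We have $r_{jk}=\frac{\rho(j-k)}{2\sqrt n}$, $|r_{jk}|\le n^{-1/2}$ and $\sum_k|r_{jk}|\le2n^{-1/2}$. In particular, $\sum_{j,k}r_{jk}^2\le2$.*

*Proof.* The covariance of $B$ gives

$$E(B_t\Delta_k)=\beta_k+\tfrac12\big(\sqrt{|t-t_k|}-\sqrt{|t-t_{k+1}|}\big).$$

This implies (ii) and the formula for $r_{jk}$. It also implies (i), because $s\mapsto\sqrt s$ and $s\mapsto\sqrt{|t-s|}$ have increments at most $n^{-1/2}$ over $[t_k,t_{k+1}]$, and total variation at most $2$ on $[0,1]$.

Finally, $\rho(0)=2$, and $\rho(d)<0$ for $d\ne0$ by concavity. Telescoping gives $\sum_{d\ge1}\rho(d)=-1$. Hence $|\rho|\le2$ and $\sum_d|\rho(d)|=4$, which proves (iii). $\square$

*Proof of Theorem 1.1.* We verify (2.1) with $U_n=G_n(f)$ and $U=G(f)$. Conditionally on $B$, the variable $G(f)$ is Gaussian with mean and variance

$$A(f)=\frac14\int_0^1f''(B_s)\,ds,\qquad V(f)=C_{1/4}^2\int_0^1f(B_s)^2\,ds.$$

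Their discrete counterparts are

$$A_n(f)=\frac1{4n}\sum_kf''(B_{t_k}),\qquad V_n(f,g)=2\sum_{j,k}r_{jk}^2\,f(B_{t_j})g(B_{t_k}).$$

**Step 1: moments.** Let $f$ be a real trigonometric polynomial. We show that

$$E\big(e^{iZ}G_n(f)^p\big)\longrightarrow E\big(e^{iZ}G(f)^p\big)\qquad\text{for all }Z\in\mathcal Z,\ p\ge1.\tag{3.1}$$

Fix $Z$ and real numbers $u_1,\dots,u_p$. For $\mathbf k\in\{0,\dots,n-1\}^p$, put

$$Z_{\mathbf k}=Z+\sum_lu_lB_{t_{k_l}},\qquad a_l=a_l(\mathbf k)=E(Z_{\mathbf k}\Delta_{k_l}).$$

By (2.2) with $q=2$,

$$E\Big(e^{iZ}\prod_lG_n(e_{u_l})\Big)=\sum_{\text{diagrams}}\ \sum_{\mathbf k}E(e^{iZ_{\mathbf k}})\prod_{\text{edges }lm}r_{k_lk_m}\prod_{\text{free legs at }l}ia_l.\tag{3.2}$$

We have $|E(e^{iZ_{\mathbf k}})|\le1$, and $|a_l|\le Kn^{-1/2}$ by Lemma 3.1(i). After these bounds are inserted, the sum of absolute values over $\mathbf k$ factorizes over the connected components of the diagram.

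Every vertex has two legs, so a component with $v$ vertices is a path or a cycle. In either case it contains a chain of $v-1$ edges. Summed over the $v$ indices, starting from one end, this chain gives at most $n(2n^{-1/2})^{v-1}$, by Lemma 3.1(iii). Therefore:

- a path ($v\ge1$), which has in addition two free legs, contributes $O(n^{(1-v)/2})$;
- a cycle ($v\ge2$), which has in addition one edge, contributes $O(n^{(2-v)/2})$.

Thus every component contributes $O(1)$, and all except isolated vertices and cycles of length two contribute $O(n^{-1/2})$. Two given vertices can form a cycle in exactly two ways. Hence (3.2) equals

$$\sum_\pi\sum_{\mathbf k}E(e^{iZ_{\mathbf k}})\prod_{\{l\}\in\pi}(-a_l^2)\prod_{\{l,m\}\in\pi}2r_{k_lk_m}^2+O(n^{-1/2}),\tag{3.3}$$

where $\pi$ runs over the partitions of $\{1,\dots,p\}$ into singletons and pairs.

By Lemma 3.1(ii),

$$a_l+\frac{u_l}{2\sqrt n}=u_l\beta_{k_l}+E\Big[\Big(Z+\sum_{m\ne l}u_mB_{t_{k_m}}\Big)\Delta_{k_l}\Big].$$

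Whatever the other indices are, Lemma 3.1(i) shows that the absolute value of the right-hand side has sum at most $K$ over $k_l$. Since $|a_l-u_l/(2\sqrt n)|\le Kn^{-1/2}$, it follows that

$$\sum_{k_l}\Big|a_l^2-\frac{u_l^2}{4n}\Big|\le Kn^{-1/2}.$$

We may therefore replace the factors $a_l^2$ in (3.3) by $u_l^2/(4n)$, one at a time, at a total cost $O(n^{-1/2})$. Indeed, sum first over $k_l$; each other singleton carries a factor at most $K/n$, and each pair has total sum at most $4$.

As $e_u''=-u^2e_u$, the resulting sum over $\mathbf k$ is exactly

$$E\Big(e^{iZ}\prod_{\{l\}\in\pi}A_n(e_{u_l})\prod_{\{l,m\}\in\pi}V_n(e_{u_l},e_{u_m})\Big).$$

Let $s(\pi)$ be the number of singletons of $\pi$. By multilinearity,

$$E\big(e^{iZ}G_n(f)^p\big)=E\Big(e^{iZ}\sum_\pi A_n(f)^{s(\pi)}V_n(f,f)^{(p-s(\pi))/2}\Big)+O(n^{-1/2}).\tag{3.4}$$

The variables $A_n(f)$ and $V_n(f,f)$ are uniformly bounded. The continuity of $B$ gives $A_n(f)\to A(f)$. Together with dominated convergence in $d$, it also gives

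$$V_n(f,f)=\frac12\sum_{d\in\mathbb Z}\rho(d)^2\cdot\frac1n\sum_{k:\ 0\le k,\,k+d<n}f(B_{t_k})f(B_{t_{k+d}})\longrightarrow V(f).$$

Since $\sum_\pi A^{s(\pi)}V^{(p-s(\pi))/2}$ is the $p$th moment of $\mathcal N(A,V)$, letting $n\to\infty$ in (3.4) proves (3.1).

**Step 2: characteristic functions.** Let $f$ still be a real trigonometric polynomial. We use the inequality
$$\Big|e^{ix}-\sum_{p<2m}\frac{(ix)^p}{p!}\Big|\le\frac{x^{2m}}{(2m)!}.$$
Combined with (3.1), which we apply with $Z=0$ to the remainder, it yields

$$\limsup_n\big|E(e^{iZ+i\lambda G_n(f)})-E(e^{iZ+i\lambda G(f)})\big|\le\frac{2\lambda^{2m}E(G(f)^{2m})}{(2m)!}.$$

Because $A(f)$ and $V(f)$ are bounded, $E\cosh(\lambda G(f))$ is finite. The right-hand side thus tends to $0$ as $m\to\infty$, and the theorem holds for $f$.

**Step 3: a bound uniform in the frequency.** We claim that

$$\sup_{n\ge1}\ \sup_{u\in\mathbb R}E|G_n(e_u)|^2<\infty.\tag{3.5}$$

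Formula (2.2), with $p=q=2$ and $Z=u(B_{t_j}-B_{t_k})$, gives

$$E|G_n(e_u)|^2=\sum_{j,k}e^{-\frac{u^2}2\sqrt{|t_j-t_k|}}\big(a^2b^2-4ab\,r_{jk}+2r_{jk}^2\big),$$

where $a=E(Z\Delta_j)$ and $b=E(Z\Delta_k)$. The last factor is at most $3a^2b^2+4r_{jk}^2$. Moreover, $ab=0$ if $j=k$, and $|ab|\le4u^2/n$ in all cases. Hence

$$E|G_n(e_u)|^2\le8+\frac{96u^4}n\sum_{d=1}^ne^{-\frac{u^2}2\sqrt{d/n}}\le8+96\int_0^\infty u^4e^{-\frac{u^2}2\sqrt t}\,dt.$$

The integral equals $8$ for $u\ne0$ and vanishes for $u=0$, which proves (3.5).

**Step 4: general weights.** Let $g$ be of class $\mathscr C^2$ with period $L$. By (2.3), (3.5) and Minkowski's inequality for the first term, and directly for the second,

$$\sup_n\|G_n(g)\|_{L^2}+\|G(g)\|_{L^2}\le K_L\big(\|g\|_\infty+\|g'\|_\infty+\|g''\|_\infty\big).$$

If $f\in\mathscr C^2$ is periodic, apply this to $g=f-f_M$, where $f_M$ is the $M$th Fejér mean of $f$. Replacing $f$ by $f_M$ changes both sides of (2.1) by an amount that tends to $0$ as $M\to\infty$, uniformly in $n$. By Step 2, the theorem holds for $f$.

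Finally, let $f\in\mathscr C^2(\mathbb R)$ be arbitrary, and choose a periodic function $\tilde f\in\mathscr C^2$ equal to $f$ on $[-R,R]$. On the event $\{\sup_t|B_t|\le R\}$, we have $G_n(f)=G_n(\tilde f)$ and $G(f)=G(\tilde f)$ almost surely. Replacing $f$ by $\tilde f$ thus changes each side of (2.1) by at most $2P(\sup_t|B_t|>R)$. Letting $R\to\infty$ completes the proof. $\square$

## 4. Proof of Theorem 1.2

We keep the notation of Section 3, and set $N=\lfloor n/2\rfloor$ and

$$F_n(h)=\sum_{j=1}^Nh(B_{t_{2j-1}})\big(\Delta_{2j-1}^2-\Delta_{2j-2}^2\big).$$

As in Swanson [11] and in [9], a Taylor expansion reduces the problem to the study of $F_n(f'')$.

*Proof of Theorem 1.2.* By the localization at the end of Step 4, we may assume that $f$ is periodic. The first Wick powers of $Y=\pm\Delta_k$ are

$${:}Y^2{:}=Y^2-\frac1{\sqrt n},\qquad{:}Y^3{:}=Y^3-\frac{3Y}{\sqrt n},\qquad{:}Y^4{:}=Y^4-\frac{6Y^2}{\sqrt n}+\frac3n.$$

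Put $g_n=f-f''/(2\sqrt n)$. Expanding $f$ to order four and $f''$ to order two gives, uniformly in $x$,

$$g_n(x+Y)=f(x)-\frac{f^{(4)}(x)}{8n}+\sum_{q=1}^4\frac{f^{(q)}(x)}{q!}\,{:}Y^q{:}+O\big(|Y|^5+n^{-1/2}|Y|^3\big).$$

Take $x=B_{t_{2j-1}}$, subtract the case $Y=-\Delta_{2j-2}$ from the case $Y=\Delta_{2j-1}$, and sum over $j$. We obtain

$$\begin{aligned}g_n(B_{t_{2N}})-g_n(0)={}&T_n(f')+\tfrac12F_n(f'')\\&+\sum_{q=3}^4\frac1{q!}\sum_{j=1}^Nf^{(q)}(B_{t_{2j-1}})\big({:}\Delta_{2j-1}^q{:}-(-1)^q\,{:}\Delta_{2j-2}^q{:}\big)+R_n,\end{aligned}$$

with $E|R_n|=O(n^{-1/4})$. The left-hand side tends almost surely to $f(B_1)-f(0)$. The theorem now follows from the two lemmas below and Slutsky's lemma. $\square$

**Lemma 4.1.** *Let $h\in\mathscr C^1$ be periodic, $q\in\{3,4\}$ and $\epsilon\in\{1,2\}$. Then*

$$S_n(h):=\sum_{j=1}^Nh(B_{t_{2j-1}})\,{:}\Delta_{2j-\epsilon}^q{:}\ \xrightarrow[n\to\infty]{L^2}\ 0.$$

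*Proof.* By (2.3), it suffices to show that $E|S_n(e_u)|^2\le Kn^{1-q/2}$, with $K$ independent of $u$. Apply (2.2) to the term $(j,k)$ of this second moment, with

$$Z=u(B_{t_{2j-1}}-B_{t_{2k-1}}),\quad a=E(Z\Delta_{2j-\epsilon}),\quad b=E(Z\Delta_{2k-\epsilon}),\quad r=r_{2j-\epsilon,\,2k-\epsilon}.$$

A diagram with $\nu$ edges has weight of modulus $|r|^\nu|ab|^{q-\nu}\le|r|^q+|ab|^q$. By Lemma 3.1(iii), the terms $|r|^q$ have sum at most $2n^{1-q/2}$.

If $j=k$, then $ab=0$. If $d=|j-k|\ge1$, put $y=\frac{u^2}2\sqrt{d/n}$. Then

$$E(e^{iZ})\,|ab|^q\le e^{-y}\Big(\frac{4u^2}n\Big)^q=\frac{(8y)^qe^{-y}}{(nd)^{q/2}}\le\frac K{(nd)^{q/2}}.$$

Since $q>2$, these terms have sum at most $Kn^{1-q/2}$. $\square$

**Lemma 4.2.** *If $h\in\mathscr C^2$ is real and periodic, then $(B,F_n(h))$ converges in law to $\big(B,\kappa\int_0^1h(B_s)\,dW_s\big)$.*

*Proof.* Put $\tau_k=t_k$ for odd $k$ and $\tau_k=t_{k+1}$ for even $k$. Then

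$$F_n(h)=\sum_{k=0}^{2N-1}(-1)^{k+1}h(B_{\tau_k})\,{:}\Delta_k^2{:}\,.$$

We follow Section 3 with these signs and evaluation points. The error estimates of Step 1 involve only absolute values, so the signs do not affect them. By Lemma 3.1(ii), $E(B_{\tau_k}\Delta_k)=\beta_k\pm\frac1{2\sqrt n}$, so $a_l^2$ may again be replaced by $u_l^2/(4n)$.

For a real trigonometric polynomial $h$, formula (3.4) therefore holds for $F_n(h)$, with $A_n(h)$ replaced by

$$\frac1{4n}\sum_{k<2N}(-1)^{k+1}h''(B_{\tau_k}),$$

which vanishes because $\tau_{2j-2}=\tau_{2j-1}$. The variance term $V_n(h,h)$ is replaced by

$$2\sum_{j,k<2N}(-1)^{j+k}r_{jk}^2\,h(B_{\tau_j})h(B_{\tau_k})\longrightarrow\frac12\sum_{d\in\mathbb Z}(-1)^d\rho(d)^2\int_0^1h(B_s)^2\,ds=\kappa^2\int_0^1h(B_s)^2\,ds.$$

Step 2 then proves the lemma for such $h$.

The estimate of Step 3 applies separately to the sum over even $k$ and the sum over odd $k$, because $|\tau_j-\tau_k|=|t_j-t_k|$ when $j$ and $k$ have the same parity. Hence $\sup_{n,u}E|F_n(e_u)|^2<\infty$, and the approximation by Fejér means in Step 4 concludes the proof. $\square$
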